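\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Prop]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\tr}{\mathrm{tr}}

\title{A reciprocity law for orthogonal determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Every orthogonal irreducible character of even degree of a finite group has an orthogonal determinant, which is a square class of its field of values. We prove that the product of the norms of these determinants is given by a closed formula in terms of the character table. There are corresponding formulas for $p$-blocks and for permutation groups. As an application, we determine the parity of the $2$-adic valuation of this product. This gives a test of Parker's conjecture which requires no representations.
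\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $t:=|\{g\in G:g^2=1\}|$. The Frobenius--Schur indicators $\epsilon(\chi)$ satisfy
\begin{equation}\label{FS}
\sum_{\chi\in\Irr(G)}\epsilon(\chi)\chi(1)=t.
\end{equation}
Sambale~\cite{Sambale} used local versions of this identity to study the real characters of nilpotent blocks. The indicator records whether the invariant bilinear form of a real character is symmetric or alternating. This paper is concerned with the next invariant of that form, its determinant.

Suppose that $\epsilon(\chi)=1$ and that $\chi(1)$ is even. The \emph{orthogonal determinant} $\det(\chi)$ is a square class of $\QQ(\chi)$. Over every field which affords $\chi$, it is the determinant of the invariant symmetric form (see Nebe~\cite{Nebe1}). These classes govern the embeddings of $G$ into finite orthogonal groups, and they are being tabulated for the simple groups (see \cite{BNP,NP}). The computations combine restriction, modular reduction and explicit matrices. They led Parker to conjecture that $\det(\chi)$ has even valuation at every prime above $2$. Published cases include the solvable groups~\cite{Nebe2} and the finite Coxeter groups (see \cite{Hoyer}).

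Our main result is an analog of \eqref{FS} for determinants. It involves the following sets:
\begin{equation}\label{sets}
\begin{aligned}
X_1&:=\{\chi\in\Irr(G):\chi=\overline{\chi},\ \chi(1)\equiv2,3\pmod4\},\\
X_2&:=\bigl\{\{\chi,\overline{\chi}\}:\chi\in\Irr(G),\ \chi\ne\overline{\chi},\ \chi(1)\text{ odd}\bigr\},\\
X_3&:=\{\chi\in\Irr(G):\chi\ne\overline{\chi},\ \chi(1)\equiv1,2\pmod4\}.
\end{aligned}
\end{equation}
Let $X$ be their disjoint union. If $F$ is a field of characteristic $0$, then its absolute Galois group acts on $X$. We define the square class $d_F(X)$ by requiring that a Galois automorphism fixes $\sqrt{d_F(X)}$ if and only if it acts on $X$ as an even permutation. A product over $X_2$ contains one factor for each pair.

\begin{ThmA}
Let $\mathcal{R}$ be a set of representatives for the Galois classes of the characters $\chi\in\Irr(G)$ of even degree with $\epsilon(\chi)=1$. Then
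\[\prod_{\chi\in\mathcal{R}}\N_{\QQ(\chi)/\QQ}(\det(\chi))=|d_\QQ(X)|\prod_{\chi\in X_1\cup X_2}\frac{|G|}{\chi(1)}\]
modulo rational squares.
\end{ThmA}

The right hand side can be read off from the character table. Even the indicators are not needed. The contribution of each prime can be split further according to blocks. We denote the $p$-adic valuation by $v_p$.

\begin{ThmB}
Let $B$ be a real $p$-block of $G$, and let $F$ be a finite unramified extension of $\QQ_p$ containing the coefficients of the block idempotent. Define $X_1,X_2,X_3$ and $X$ with $\Irr(B)$ in place of $\Irr(G)$. Let $\mathcal{R}$ represent the Galois classes over $F$ of the $\chi\in\Irr(B)$ of even degree with $\epsilon(\chi)=1$. Then
\[\sum_{\chi\in\mathcal{R}}v_p\bigl(\N_{F(\chi)/F}(\det(\chi))\bigr)\equiv v_p(d_F(X))+\sum_{\chi\in X_1\cup X_2}v_p\Bigl(\frac{|G|}{\chi(1)}\Bigr)\pmod2.\]
\end{ThmB}

The next theorem supplies one relation for every subgroup $H\le G$. Let $m_\chi:=[\chi_H,1_H]$. If $\epsilon(\chi)=1$ and $m_\chi$ is positive and even, then the form on the $H$-fixed points has a determinant $\det_H(\chi)$, again a square class of $\QQ(\chi)$. The \emph{subdegree} of a double coset $HgH$ is $|HgH|/|H|$.

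\begin{ThmC}
Define $X_1,X_2,X_3$ and $X$ by replacing $\chi(1)$ with $m_\chi$ in \eqref{sets}. Let $\mathcal{R}$ represent the Galois classes of the $\chi$ for which $\det_H(\chi)$ is defined. Let $n_1,\ldots,n_r$ be the subdegrees of the pairs $\{HgH,Hg^{-1}H\}$ with $HgH\ne Hg^{-1}H$. Then
\[\prod_{\chi\in\mathcal{R}}\N_{\QQ(\chi)/\QQ}({\det}_H(\chi))=n_1\cdots n_r\,|d_\QQ(X)|\prod_{\chi\in X_1\cup X_2}\frac{|G:H|}{\chi(1)}\]
modulo rational squares.
\end{ThmC}

Frame's theorem~\cite{Frame} compares degrees and subdegrees through the determinant of the trace form on the whole centralizer algebra. Theorem~C arises from the skew-symmetric part of that algebra alone, where the orthogonal determinants do not cancel. Trace forms of a single simple algebra with involution are well understood (see \cite[Section~11]{KMRT}). We include the required calculation, but claim no novelty for it.

Finally, we turn to Parker's conjecture. Let $\sigma$ be the Galois automorphism which fixes the roots of unity of odd order and raises those of $2$-power order to the fifth power.

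\begin{ThmD}
Suppose that a Sylow $2$-subgroup $P$ of $G$ is non-cyclic with $|P:P'|\ge8$. Then the product in Theorem~A has even $2$-adic valuation if and only if $\sigma$ acts as an even permutation on
\[\{\chi\in\Irr(G):\chi(1)\equiv2\pmod4\}.\]
\end{ThmD}

For instance, if $G$ is moreover rational, then the exceptions to Parker's conjecture are even in number. We fall short of a proof of the conjecture itself, since our relations control products of determinants and only in favorable cases the individual factors. Theorems~A, B and C are elementary. Theorem~D uses results on characters of odd degree which depend on the classification of finite simple groups.

\section{Theorem~A and its consequences}

All determinants are taken modulo squares. Let $F$ be a field of characteristic $0$, and let $A$ be a finite-dimensional semisimple $F$-algebra with an $F$-linear involution $*$. Let $\tau:A\to F$ be a linear map such that $\tau(xy)=\tau(yx)$ and $\tau(x^*)=\tau(x)$ for all $x,y\in A$. We assume that the form $(x,y)\mapsto\tau(xy)$ is non-degenerate. Then
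\[\tau=\sum_\chi c_\chi\chi\]
with $c_\chi\ne0$, where $\chi$ runs through the irreducible characters of $A$ over an algebraic closure of $F$.

Put $\overline{\chi}(x):=\chi(x^*)$. If $\overline{\chi}=\chi$, then $*$ is adjoint to a symmetric or to an alternating form on the corresponding module. Accordingly, we call $\chi$ \emph{orthogonal} or \emph{symplectic}. The sets $X_1,X_2,X_3$ and $X$ are defined as in \eqref{sets}.

Let $\chi$ be orthogonal of even degree. The simple component of $A$ belonging to $\chi$ has center $F(\chi)$ and contains invertible elements $x$ with $x^*=-x$. Their reduced norms form a single square class $\det(\chi)$ of $F(\chi)$. Over a splitting field, this is the determinant of the symmetric form (see \cite[Section~7]{KMRT}). For $A=\QQ G$ and $g^*=g^{-1}$ we recover the orthogonal determinant, as in \cite{Nebe1}.

We equip $A^-:=\{x\in A:x^*=-x\}$ with the symmetric bilinear form
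\[\beta(x,y):=\tfrac12\tau(xy^*).\]

\begin{Prop}\label{main}
Let $\mathcal{R}$ represent the Galois classes of orthogonal characters of $A$ of even degree. Then
\[\det(\beta)=(-1)^{|X_3|/2}\,d_F(X)\prod_{\chi\in X_1\cup X_2}c_\chi\prod_{\chi\in\mathcal{R}}\N_{F(\chi)/F}(\det(\chi)).\]
Moreover, $\dim A^-\equiv|X_1|+|X_2|\pmod2$.
\end{Prop}
\begin{proof}
The algebra $A$ is the orthogonal sum of its minimal $*$-stable ideals, and both claims are compatible with this decomposition. So we may assume that $A$ is such an ideal. Let $K$ be the center of $A$, and let $K_0$ be the field of fixed points of $*$ on $K$. Either $K=K_0$, or $K=K_0[w]$ has dimension $2$ over $K_0$, with $w^*=-w$ and $w^2=-\delta\in K_0^\times$. The second case includes $K\cong K_0\times K_0$.

Let $n$ be the common degree of the characters of $A$, and put $m:=\dim_{K_0}A^-$. There exists $c\in K_0^\times$ such that $\tau(x)=\Tr_{K/F}(c\,\Trd(x))$, where $\Trd$ is the reduced trace. Hence $\beta=\Tr_{K_0/F}\circ(c\beta_0)$ with
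\[\beta_0(x,y):=\tfrac12\Tr_{K/K_0}(\Trd(xy^*)).\]
For an \'etale $F$-algebra $L$, let $d(L)$ be the determinant of its trace form. This equals $d_F(Y)$, where $Y$ is the set of $F$-algebra homomorphisms from $L$ to the algebraic closure. By diagonalizing $\beta_0$, we obtain
\begin{equation}\label{transfer}
\det(\beta)=\bigl(d(K_0)\N_{K_0/F}(c)\bigr)^m\,\N_{K_0/F}(\det(\beta_0)).
\end{equation}

To compute $\det(\beta_0)$, we may extend scalars to any field in which $K_0$ is algebraically closed, because the square classes of $K_0$ remain distinct there. One such field is the function field of the Weil restriction to $K_0$ of the Severi--Brauer variety of $A$. It splits $A$. So for this computation we can assume that $A=K^{n\times n}$, with matrix units $E_{ij}$.

\emph{Orthogonal case.} Let the symmetric form be diagonal with entries $a_1,\ldots,a_n$. Then $E_{ij}^*=a_ia_j^{-1}E_{ji}$. The elements $E_{ij}-E_{ij}^*$ with $i<j$ form an orthogonal basis of $A^-$, and their norms under $\beta_0$ are $a_ia_j^{-1}$. Thus
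\[m=\binom n2,\qquad\det(\beta_0)=(a_1\cdots a_n)^{n-1}.\]
This determinant is $\det(\chi)$ if $n$ is even, and trivial if $n$ is odd.

\emph{Symplectic case.} Here $n=2r$, and $A^-$ consists of the matrices $\left(\begin{smallmatrix}x&y\\z&-x^{\mathrm t}\end{smallmatrix}\right)$ with $y$ and $z$ symmetric of size $r$. We have $\beta_0(u,v)=-\frac12\tr(uv)$. The diagonal of $x$ contributes $r$ orthogonal vectors of norm $-1$. The other entries of $x$ give $\binom r2$ hyperbolic planes, and the entries of $y$ and $z$ give $\binom{r+1}2$ more. Thus
\[m=r(2r+1),\qquad\det(\beta_0)=(-1)^{r+r^2}=1.\]

In both cases, $m$ is odd if and only if $n\equiv2,3\pmod4$. The characters $\chi$ correspond to the embeddings of $K_0$, and the $c_\chi$ are the images of $c$. So the first factor in \eqref{transfer} is $d_F(X_1)\prod_{\chi\in X_1}c_\chi$. As $X_2=X_3=\varnothing$, the claims follow.

\emph{The case $K\ne K_0$.} The involution is adjoint to a diagonal hermitian form with entries $a_i\in K_0$. If $K\cong K_0\times K_0$, then we can take $a_i=1$. The elements
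\[wE_{ii},\qquad E_{ij}-E_{ij}^*,\qquad w(E_{ij}+E_{ij}^*)\qquad(i<j)\]
form an orthogonal $K_0$-basis of $A^-$. Their norms are $\delta$, $2a_ia_j^{-1}$ and $2\delta a_ia_j^{-1}$ respectively. Thus
\[m=n^2,\qquad\det(\beta_0)=\delta^{n(n+1)/2}.\]
Now the embeddings of $K_0$ correspond to the pairs $\{\chi,\overline{\chi}\}$. So the first factor in \eqref{transfer} is $d_F(X_2)\prod_{\chi\in X_2}c_\chi$. The trace form of $K$ over $K_0$ has determinant $-\delta$, whence
\[\N_{K_0/F}(\delta)=(-1)^{|K_0:F|}d(K).\]
Since $n(n+1)/2$ is odd precisely when $n\equiv1,2\pmod4$, the second factor in \eqref{transfer} is $(-1)^{|X_3|/2}d_F(X_3)$. As $X_1=\mathcal{R}=\varnothing$, the claims follow again.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $A:=\QQ G$ and $g^*:=g^{-1}$. Let $\tau(x)$ be the coefficient of $1$ in $x$, so that $c_\chi=\chi(1)/|G|$. The elements $g-g^{-1}$, one for each pair $\{g,g^{-1}\}$ with $g^2\ne1$, form an orthonormal basis of $A^-$. Therefore $\det(\beta)=1$.

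Complex conjugation fixes $X_1\cup X_2$ pointwise and acts on $X_3$ without fixed points. Hence $(-1)^{|X_3|/2}d_\QQ(X)=|d_\QQ(X)|$. Now apply Proposition~\ref{main}.
\end{proof}

\begin{Ex}\hfill
\begin{enumerate}
\item Let $G=\mathrm{PSL}(2,7)$. Then $X_1$ consists of the characters of degree $6$ and $7$, the set $X_2$ consists of the pair of degree $3$, and $X_3=\varnothing$. Theorem~A gives $\det(\chi_6)\det(\chi_8)=28\cdot24\cdot56=3$ modulo squares. Since $1+\chi_6$ is a permutation character of degree $7$, we have $\det(\chi_6)=7$. Thus $\det(\chi_8)=21$.

\item Let $G=M_{11}$. The characters in $X_1$ have degrees $10$, $11$ and $55$, and $X_2=\varnothing$. The set $X_3$ consists of two characters of degree $10$ with field $\QQ(\sqrt{-2})$. Hence $\det(\chi_{10})\det(\chi_{44})=2\cdot792\cdot720\cdot144=55$ modulo squares. The action on $11$ points shows that $\det(\chi_{10})=11$. Thus $\det(\chi_{44})=5$.
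\end{enumerate}
\end{Ex}

\section{Theorems~B and C}

\begin{proof}[Proof of Theorem~B]
Let $R$ be the valuation ring of $F$, and let $e\in RG$ be the block idempotent. Define $*$, $\tau$ and $\beta$ on $FG$ as before. Since $B$ is real, $e^*=e$. The lattice $(RG)^-$ has the orthonormal basis from the previous proof, also if $p=2$. It is the orthogonal sum of $(RG)^-e$ and $(RG)^-(1-e)$. Hence $\beta$ is unimodular on $(RG)^-e$.

It follows that $\det(\beta)$ has even valuation on $(FGe)^-$. The claim is obtained by taking valuations in Proposition~\ref{main} for $A:=FGe$.
\end{proof}

The determinants can sometimes be eliminated from Theorem~B. We then get a congruence for the characters alone.

\begin{Cor}
In the situation of Theorem~B, suppose that every real character in $\IBr(B)$ has even degree. Then
\[\sum_{\chi\in X_1\cup X_2}v_p\Bigl(\frac{|G|}{\chi(1)}\Bigr)\equiv v_p(d_F(X))\pmod2.\]
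\end{Cor}
\begin{proof}
Let $\chi\in\mathcal{R}$. We realize $\chi$ over an unramified extension of $F(\chi)$ whose residue field splits $G$. Let $\pi$ be a uniformizer. Choose a $G$-lattice $L$ which is maximal subject to being contained in its dual $L^\#$. Then $\pi L^\#\subseteq L$, and $L^\#/L$ is a self-dual module in $B$. Its dimension is the valuation of the Gram determinant of $L$.

The composition factors of $L^\#/L$ which are not self-dual occur in pairs of equal dimension. The others have even dimension by hypothesis. So $\det(\chi)$ has even valuation, and the left hand side of the congruence in Theorem~B is even.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $A$ be the centralizer algebra of the permutation module $\QQ[G/H]$. Let $*$ be transposition, and put $\tau:=\tr/|G:H|$. The irreducible characters of $A$ are indexed by the $\chi\in\Irr(G)$ with $m_\chi>0$, compatibly with the Galois action and with duality. They have degree $m_\chi$, and $c_\chi=\chi(1)/|G:H|$.

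Suppose that $\chi$ is real. Let $V$ be a module affording $\chi$, with invariant form $b$. The $\chi$-isotypic component of the permutation module is identified with $V\otimes V^H$ via
\[u\otimes v\mapsto\sum_{gH\in G/H}b(u,gv)\,gH.\]
By the Schur relations, the standard form corresponds to a non-zero multiple of $b\otimes b|_{V^H}$. So $*$ induces the adjoint involution of $b|_{V^H}$. In particular, the character of $A$ indexed by $\chi$ is orthogonal if and only if $\epsilon(\chi)=1$. For even $m_\chi$, its determinant is $\det_H(\chi)$. This also shows that $\det_H(\chi)$ is defined over $\QQ(\chi)$.

The adjacency matrices $T_D$ of the double cosets $D$ form a basis of $A$. They satisfy $T_D^*=T_{D^{-1}}$ and $\tau(T_DT_{D'}^*)=\delta_{DD'}|D|/|H|$. Hence the elements $T_D-T_{D^{-1}}$, one for each pair with $D\ne D^{-1}$, form an orthogonal basis of $A^-$ with norms $n_1,\ldots,n_r$. Therefore $\det(\beta)=n_1\cdots n_r$, and we conclude as for Theorem~A.
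\end{proof}

\begin{Ex}
Let $H$ be a Borel subgroup of $G=\mathrm{GL}(3,q)$. The permutation character has three constituents, all rational. Two have multiplicity $1$, and the third, $\chi$, has multiplicity $2$ and degree $q(q+1)$. There is one pair of double cosets with $D\ne D^{-1}$, and its subdegree is $q^2$. Since $|G:H|=(q+1)(q^2+q+1)$, Theorem~C gives $\det_H(\chi)=q(q^2+q+1)$.
\end{Ex}

\section{Theorem~D}

We return to the sets \eqref{sets}. Let $a:=v_2(|G|)$. Let $k_0$ and $k_1$ be the numbers of $\chi\in\Irr(G)$ with $v_2(\chi(1))=0$ and $v_2(\chi(1))=1$ respectively. For a finite set $Y$ permuted by $\sigma$, let $s(Y)$ be the number of cycles of even length. So $s(Y)$ is even precisely when $\sigma$ is an even permutation of $Y$. The following result needs no hypothesis on $G$.

\begin{Prop}\label{parity}
With $\mathcal{R}$ as in Theorem~A, we have
\[\sum_{\chi\in\mathcal{R}}v_2\bigl(\N_{\QQ(\chi)/\QQ}(\det(\chi))\bigr)\equiv s(X)+k_1+a\,\frac{|G|-t}{2}\pmod2.\]
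\end{Prop}
\begin{proof}
The automorphism $\sigma$ fixes $\sqrt{-1}$ and the square roots of all odd primes, and it negates $\sqrt2$. Hence $v_2(d_\QQ(X))\equiv s(X)\pmod2$.

The characters of even degree in $X_1$ are the real characters of degree $2$ modulo $4$. Their number has the parity of $k_1$. Thus
\[\sum_{\chi\in X_1\cup X_2}v_2\Bigl(\frac{|G|}{\chi(1)}\Bigr)\equiv a\bigl(|X_1|+|X_2|\bigr)+k_1\pmod2.\]
By Proposition~\ref{main}, $|X_1|+|X_2|$ has the parity of $\dim(\QQ G)^-=(|G|-t)/2$. The claim follows from Theorem~A.
\end{proof}

To evaluate the right hand side, we quote three theorems.
\begin{enumerate}
\item[(H)] If $P$ is not cyclic, dihedral, semidihedral or generalized quaternion, then $4$ divides $t$ (Herzog~\cite{Herzog}).
\item[(NT)] If $\chi\in\Irr(G)$ has odd degree and conductor $2^cm$ with $m$ odd, then $\QQ(\chi)$ contains the $2^c$-th roots of unity (Navarro--Tiep~\cite[Theorem~A1]{NT}).
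\item[(RS)] Every power of $\sigma$ fixes equally many irreducible characters of odd degree in $G$ and in $\N_G(P)$ (Ruhstorfer--Schaeffer Fry~\cite{RS}). Hence $\sigma$ has the same cycle type on these two sets.
\end{enumerate}

\begin{proof}[Proof of Theorem~D]
The non-cyclic groups excluded in (H) satisfy $|P:P'|=4$. So (H) applies, and $(|G|-t)/2$ is even.

Write $\N_G(P)/P'=Q\rtimes E$ with $Q:=P/P'$ and $|E|$ odd. The irreducible characters of $Q\rtimes E$ are precisely those of odd degree of $\N_G(P)$. Since odd squares are $1$ modulo $8$, (RS) gives $k_0\equiv|Q||E|\equiv0\pmod8$. On the other hand,
\[0\equiv|G|=\sum_{\chi\in\Irr(G)}\chi(1)^2\equiv k_0+4k_1\pmod8.\]
So $k_1$ is even.

The characters of even degree in $X_1\cup X_3$ are exactly those of degree $2$ modulo $4$. By Proposition~\ref{parity}, it remains to show that $\sigma$ is even on the part of $X$ which consists of characters of odd degree and of pairs of them.

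Let $\chi$ have odd degree and suppose that $\chi^\sigma\ne\chi$. Then $8$ divides the conductor of $\chi$, and $\sqrt{-1}\in\QQ(\chi)$ by (NT). In particular, $\chi$ is not real. Since $\sigma$ fixes $\sqrt{-1}$, the $\sigma$-orbits of $\chi$ and $\overline{\chi}$ are distinct. Hence the characters of odd degree in $X_1$ are fixed by $\sigma$, and the non-trivial cycles on those in $X_3$ come in complex conjugate pairs. Moreover,
\[s(X_2)=\sum_{c\ge3}\frac{N_c}{2^{c-1}},\]
where $N_c$ is the number of characters of odd degree whose $\sigma$-orbit has length $2^{c-2}$.

By (RS), we can compute $N_c$ in $Q\rtimes E$. The irreducible characters of this group correspond to the $E$-classes of pairs $(\lambda,\eta)$ with $\lambda\in\Irr(Q)$ and $\eta\in\Irr(E_\lambda)$. As $|E|$ is odd, $\sigma$ fixes every $\eta$. For the same reason, two distinct generators of $\langle\lambda\rangle$ are never conjugate under $E$. So for $c\ge3$, the $\sigma$-orbit has length $2^{c-2}$ if and only if $\lambda$ has order $2^c$. It follows that
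\[\frac{N_c}{2^{c-1}}=\sum_{\langle\lambda\rangle}|\Irr(E_\lambda)|,\]
where the sum runs over the $E$-orbits of cyclic subgroups of $\Irr(Q)$ of order $2^c$. The orbit lengths and the numbers $|\Irr(E_\lambda)|$ are odd. Hence this sum has the parity of the number of such cyclic subgroups.

Suppose that such a subgroup exists. Since $P$ is non-cyclic, so is $Q$. Therefore the numbers of solutions of $\lambda^{2^c}=1$ and of $\lambda^{2^{c-1}}=1$ are both divisible by $2^c$. Their difference, divided by $2^{c-1}$, counts the cyclic subgroups of order $2^c$, and this quotient is even. Thus $s(X_2)$ is even, as required.
\end{proof}

Where Parker's conjecture is known, Theorem~D becomes a statement about fields of values.

\begin{Cor}
Let $G$ be solvable with a non-cyclic Sylow $2$-subgroup $P$ such that $|P:P'|\ge8$. Then $\sigma$ acts as an even permutation on the irreducible characters of degree $2$ modulo $4$.
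\end{Cor}
\begin{proof}
By Nebe~\cite{Nebe2}, each $\det(\chi)$ has even valuation at all primes above $2$. The same then holds for its norm, and Theorem~D applies.
\end{proof}

The condition on $|P:P'|$ cannot be dropped. In $D_{16}$, the automorphism $\sigma$ swaps the two faithful characters of degree $2$ and fixes the third character of that degree. In the other direction, any group satisfying the hypothesis of Theorem~D for which $\sigma$ is odd would be a counterexample to Parker's conjecture.

\end{document}
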